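# Sharp pluricanonical bounds for stable log surfaces of higher index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X,\Delta)$ be a stable log surface of index $I\ge2$. We prove that $2I(K_X+\Delta)$ is base-point-free, that $3I(K_X+\Delta)$ is very ample if $I\ge3$, and that $4I(K_X+\Delta)$ is very ample if $I=2$. The best previous multiples were $3I$ for freeness and $5I$ for very ampleness. Our bounds are optimal for $I=2$ and for every odd $I\ge3$. We also give exact criteria for going one step further, both in large index and in index one.

## 1. Introduction

We work over $\mathbb C$. A *stable log surface* is a projective semi-log-canonical surface pair $(X,\Delta)$ with $\Delta$ reduced (possibly zero) and $K_X+\Delta$ ample. Its *index* $I$ is the least positive integer such that
$$L=I(K_X+\Delta)$$
is Cartier. The *volume* of an irreducible component $X_i$ is $(K_X+\Delta)^2\cdot X_i$. "Free" means base-point-free.

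**Known results.** For canonical surfaces, $mK_X$ is free for $m\ge4$ (Kodaira [Kod]) and very ample for $m\geq5$ (Bombieri [Bom]). Both bounds are sharp.

Liu and Rollenske [LR14] proved that $mL$ is free for $m\ge4$ and very ample for $m\ge8$. For $I\ge2$ their bounds are $3$ and $6$. Fujino [Fu17] extended the freeness bounds to rational boundaries. Reider-type theorems on normal surfaces, such as [KaM, Lan], cover some further special cases.

The best general result is the recent theorem of Liu and Rollenske [LR26]: **$mL$ is very ample for $m\ge5$.** They also determine the cases in which $|3L|$ can have base points. For $I\ge2$ and $\Delta=0$, they show that any base point of $|2L|$ is a smooth point.

**New results.** We improve both bounds for every index $I\geq 2$.

**Theorem A.** *Let $(X,\Delta)$ be a stable log surface of index $I\ge2$.*

1. *$mL$ is free for all $m\ge2$.*
2. *If $I\ge3$, then $mL$ is very ample for all $m\ge3$.*
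3. *If $I=2$, then $mL$ is very ample for all $m\ge4$. So is $3L$, provided no component of $X$ has volume $1/2$.*

**Theorem B (sharpness).**

1. *There is a stable surface with $\Delta=0$, $I=2$ and $K_X^2=1$ on which $L$ is not free and $3L=6K_X$ is not very ample.*
2. *For every odd $I\ge3$ there is a klt stable surface of index $I$, with $\Delta=0$, on which $L$ is not free and $2L$ is not very ample.*

We do not decide whether the bounds are attained for even $I\ge4$. In large index, however, we identify the only obstruction.

**Theorem C.** *If $I\ge7$, the following are equivalent:*

1. *$L$ is free;*
2. *$2L$ is very ample;*
3. *every integral curve $\Gamma\subset X$ with $L\Gamma=1$ is isomorphic to $\mathbb P^1$.*

For $I=1$ the constant $5$ cannot be lowered. But when there are no components of volume one, the curve found in [LR14, Example 46] is the only obstruction.

**Theorem D.** *Let $I=1$, and suppose every component of $X$ has volume at least $2$. Let $W$ be the union of $\Delta$ and the non-normal locus. Then $4(K_X+\Delta)$ is very ample if and only if no irreducible component of $W$ has both degree $1$ and a triple point.*

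**Methods and credit.** We lift sections from the non-klt locus as in [LR14, Fu17, LR26]. Section 4 strengthens the restriction-to-curves method of [CFHR, LR14]: the obstruction is lifted to the surface, and the curve is then moved. Section 5 uses Sakai's form of Reider's method [Sa90] (see also [KaM, Eno]), with new estimates in terms of the index and two parity arguments. Sections that vanish on only part of the conductor, used in Section 6, also appear in [LR26].

## 2. Notation and quoted results

Put $\theta=1/I$. Let $\pi\colon\bar X\to X$ be the normalisation, and let $W$ be the reduced union of $\Delta$ and the non-normal locus.

A *piece* is a pair $(S,V)$, where $S$ is a component of $\bar X$ and $V\subset S$ is the reduced preimage of $W$. It is log canonical, and the pullback of $L$, again written $L$, is $I(K_S+V)$. On a piece put $\ell=L^2$. Then
$$\ell=I\cdot\big(L\cdot(K_S+V)\big)\in I\,\mathbb Z_{>0},$$
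and the corresponding component of $X$ has volume $\ell/I^2$.

Let $\Sigma\subset X$ be the finite set of images of zero-dimensional lc centres of pieces. Put $N=W\cup\Sigma$, with its reduced structure. A line bundle *separates* a finite subscheme $\xi$ if its global sections surject onto its sections over $\xi$.

We use the following known facts.

**(F1)** ([Kol, §3.3, Ch. 5], [LR14, §§3, 4.2].) We have $\mathcal I_W=\bigoplus_S\pi_*\mathcal O_S(-V)$. So a section on a piece that vanishes on $V$ extends by zero to $X$. The curve $W$ is locally analytically a union of coordinate axes. The different is invariant under the gluing involution.

- Every point over $\Sigma$ is an lc centre. If it lies on $V$, the different has coefficient $1$ there.
- Over $W\setminus\Sigma$, the curves $W$ and $V$ are smooth, $(S,V)$ is plt, and the different has coefficients of the form $1-1/r$. There $S$ is either smooth or minimally resolved by a chain of rational curves, one end of which meets the strict transform of $V$ transversally.

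**(F2)** ([Fu14, Theorems 1.7, 1.11].) If $mI\ge2$, then $H^1(X,mL)=0$. Also $H^1(X,\mathcal I_{N'}(mL))=0$ when $N'$ is $N$, $W$, or a point of $\Sigma$.

**(F3)** ([LR14, Lemma 40].) Let $C\in|kL|$ be reduced and contain no component of $W$. Then every subcurve $\Gamma\subset C$ satisfies $-2\chi(\mathcal O_\Gamma)\le(k+\theta)L\Gamma$.

**(F4)** ([Sa84, Theorem 5.1].) If $A$ is a nef and big $\mathbb Q$-divisor on a smooth projective surface $Y$, then $H^1(Y,K_Y+\lceil A\rceil)=0$.

**(F5)** ([Lip, Theorems 7.1, 12.1].) Let $f\colon Y\to S$ resolve a rational surface singularity. Then $f$-nef line bundles are $f$-generated. A product $\mathfrak b$ of integrally closed ideals is integrally closed, so $\mathfrak b=f_*(\mathfrak b\mathcal O_Y)$. In particular the fundamental cycle $Z$, which has $\chi(\mathcal O_Z)=1$, satisfies $f_*\mathcal O_Y(-jZ)=\mathfrak m^j$.

We often use that $H^1(\mathcal F)=0$ whenever some subsheaf of finite colength in $\mathcal F$ has vanishing $H^1$.

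## 3. The non-klt locus

Let $\Gamma$ be a component of $W$, with normalisation $\nu\colon\Gamma^\nu\to\Gamma$. Let $\Sigma_\Gamma\subset\Gamma^\nu$ be the reduced preimage of $\Sigma$. Put
$$d=L\Gamma,\qquad a=2g(\Gamma^\nu)-2+\deg\Sigma_\Gamma,\qquad \mu=\max_x\operatorname{mult}_x\Gamma .$$
Then $\mu\le\max(1,a+2)$.

A normalised boundary component above $\Gamma$ is a cover of $\Gamma^\nu$ of degree $1$ or $2$. Adjunction, (F1) and the Hurwitz formula give
$$\theta d=a+\sum_i(1-1/n_i)\quad\text{for some integers }n_i\ge2. \tag{1}$$
Since $W$ is locally a union of axes, the ideal of $\Sigma\cap W$ in $W$ is
$$\bigoplus_\Gamma\nu_*\mathcal O_{\Gamma^\nu}(-\Sigma_\Gamma). \tag{2}$$

**Lemma 1.**

1. *If $I\ge2$, then $mL|_N$ is free for $m\ge2$ and very ample for $m\ge3$.*
2. *If $I\ge7$, then $L|_N$ is very ample.*
3. *If $I=1$ and no $\Gamma$ has $(d,\mu)=(1,3)$, then $4L|_N$ is very ample.*

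*Proof.* We may ignore isolated points of $N$. Let $\xi\subset W$ have length at most $2$. By (2), its ideal contains a sheaf $\bigoplus\nu_*\mathcal O(-\Sigma_\Gamma-Q_\Gamma)$ with $Q_\Gamma\ge0$. If $\xi$ is nonreduced at a point $x\in\Sigma$, take for $Q_\Gamma$ the reduced preimage of $x$, of degree at most $\mu$. Otherwise we can take $\deg Q_\Gamma\le\operatorname{length}\xi$.

After twisting by $mL$, this sheaf has no $H^1$ provided $md-a>\deg Q_\Gamma$ for all $\Gamma$. So $md-a\ge2$ gives freeness, and $md-a>\max(2,\mu)$ gives very ampleness.

(1) Here $a\le d-1$ and $\mu\le d+1$, while $md-a\ge(m-1)d+1$.

(2) If $a\ge1$, then $d-a\ge6a>a+2$. If $a=0$, equation (1) gives $\theta d\ge1/2$, so $d\ge4$. If $a=-1$, it gives $\theta d\ge1/6$, so $d\ge2$. Thus for $a\in\{0,-1,-2\}$ we have $d-a\ge3$ and $\mu\le2$.

(3) Here $4d-a\ge3d$ and $\mu\le d+2$. ∎

## 4. A dichotomy for subschemes of length two

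**Lemma 2.** *Let $I\ge2$ and $m>k\ge1$. Suppose $kL$ is free and $k(m-k-\theta)\ell>2$ on every piece. Then every subscheme $\xi\subset X$ of length two is separated by $kL$ or by $mL$.*

*Proof.* Suppose neither separates $\xi$. The finite morphism given by $|kL|$ maps $\xi$ to a reduced point. Two general hyperplanes through that point give a pencil $\langle s_1,s_2\rangle\subset H^0(kL)$ whose base scheme $\Omega$ is finite and contains $\xi$. Since $X$ is Cohen–Macaulay, so is $C=(s_1=0)$, and $\omega_C=\omega_X(kL)|_C$.

*Lifting the obstruction.* By (F2), all sections of $mL|_C$ lift to $X$. They therefore do not separate $\xi$, so $H^1(\mathcal I_\xi\mathcal O_C(mL))\ne0$. Duality gives a nonzero map
$$\psi\colon\mathcal I_\xi\mathcal O_C(mL)\to\omega_C.$$
Then $\psi(s_2)$ is a nonzero section of $\omega_X((2k-m)L)|_C$. It lifts to a section
$$0\ne\sigma\in H^0(X,\omega_X((2k-m)L)),$$
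because $H^1(\omega_X((k-m)L))$ is dual to $H^1((m-k)L)=0$. For a local section $h$ of $\mathcal I_\xi$ we have $h\psi(s_2)=s_2\psi(h)$. Hence
$$\mathcal I_\xi\,\sigma\subset\mathcal I_\Omega\,\omega_X((2k-m)L). \tag{3}$$

*Moving the curve.* Property (3) does not depend on the basis of the pencil. Keep $\sigma$ fixed and choose a new general basis $s_1,s_2$. Then $C=(s_1=0)$ contains no component of $W$, and it is reduced by Bertini's theorem.

Let $\Gamma$ be the union of the components of $C$ on which $\sigma$ is generically nonzero. The section $\sigma$ is generically nonzero on some component $X_i$. As $C$ is general and $\Omega$ is finite, $\Gamma$ contains every component of $C$ lying in $X_i$. So $L\Gamma\ge k\ell$ for the corresponding piece.

By (3), multiplication by $\sigma/s_2$ maps $\mathcal I_\xi\mathcal O_C(mL)$ to $\omega_C$. This map is generically nonzero exactly on $\Gamma$. It therefore induces an injection with finite cokernel
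$$\mathcal I_\xi\mathcal O_\Gamma(mL)\hookrightarrow\mathcal Hom(\mathcal O_\Gamma,\omega_C)=\omega_\Gamma .$$
Comparing Euler characteristics and using (F3), we get
$$mL\Gamma-2\le-2\chi(\mathcal O_\Gamma)\le(k+\theta)L\Gamma .$$
Thus $k(m-k-\theta)\ell\le2$, a contradiction. ∎

## 5. Reider-type estimates on a piece

### 5.1. The basic inequality

Fix a piece $(S,V)$, a finite set $\Xi\subset S$, an integer $m>\theta$, and a resolution $f\colon Y\to S$. Outside $\Xi$, we take $f$ to be the minimal resolution followed by the blow-up of those nodes of $V$ at which $S$ is smooth. Over $\Xi$ it will be chosen later.

Let $H=f^*L$, and let $V_Y$ be the strict transform of $V$. Write
$$K_Y+\Lambda+B'=f^*(K_S+V)\equiv\theta H,$$
where $\Lambda$ is the part of the boundary contracted to $\Xi$. By the classification of lc surface singularities:

- $B'$ has coefficients in $[0,1]$;
- every point of $S\setminus\Xi$ over $\Sigma$ is the image of a component of $\lfloor B'\rfloor$;
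- every one-dimensional fibre outside $\Xi$ is contained in, or disjoint from, $\operatorname{Supp}B'$.

Let $\mathcal E$ be the real span of the curves over $\Xi$, with the positive definite form $\langle E,E'\rangle=-E\cdot E'$. Given an effective integral divisor $T\in\mathcal E$, put
$$U=T-\Lambda,\qquad P_0=(m-\theta)H-U,\qquad \mathcal K=f_*\mathcal O_Y(-\lfloor B'\rfloor-T).$$

**Lemma 3.** *Suppose $(m-\theta)^2\ell>|U|^2$. Let $P\equiv P_0+\Theta$ be an integral divisor, where $\Theta$ is a $\mathbb Q$-divisor with coefficients in $[0,1]$. Then there is an integral divisor $G\ge0$ with $H^1(Y,K_Y+P-G)=0$ and the following properties. Let $\Theta_G$ be the part of $\Theta$ supported on $G$, and put $G'=G-\Theta_G$ and $d=HG'$.*

*(a) $G'\ge0$, and $G'$ is supported on a negative definite set of curves.*

*(b) $(P_0-G')C\le-(\Theta-\Theta_G)C\le0$ for every component $C$ of $G$.*

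*(c) For $0<t\le d$, define $v\in\mathcal E$ by $\langle v,E\rangle=\frac td\,G'E$ for all $E\in\mathcal E$. Then*
$$(m-\theta)t-\frac{t^2}{\ell}\ \le\ \langle U,v\rangle-|v|^2\ \le\ \frac{|U|^2}4. \tag{4}$$
*Equality on the left forces $t=d$, $(P_0-G')G'=0$ and $G'\equiv\frac d\ell H-v$.*

*Properties (a)–(c) also hold for each connected component of $G$.*

*Proof.* The divisor $P_0$ is big, since $P_0^2>0$ and $P_0H>0$. Let $F$ be the negative part of its Zariski decomposition. By (F4), $H^1(K_Y+P-\lfloor F+\Theta\rfloor)=0$. Choose an integral divisor $0\le G\le\lfloor F+\Theta\rfloor$ that is minimal with $H^1(K_Y+P-G)=0$. Then $0\le G'\le F$, which gives (a).

Suppose $(P-G)C>0$ for a component $C$ of $G$. Then $H^1(\omega_C(P-G))=0$, and the sequence
$$0\to\mathcal O_Y(K_Y+P-G)\to\mathcal O_Y(K_Y+P-G+C)\to\omega_C(P-G)\to0$$
contradicts minimality. So $(P-G)C\le0$, which is (b). This inequality and (a) pass to connected components.

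By (a) and (b), $P_0G'\le G'^2<0$ if $d>0$. The divisor $\frac tdG'+v$ is orthogonal to $\mathcal E$ and has $H$-degree $t$. The Hodge index theorem therefore gives the last inequality in
$$(m-\theta)t-\langle U,v\rangle=\tfrac tdP_0G'\le\tfrac tdG'^2\le\tfrac{t^2}{d^2}G'^2\le\tfrac{t^2}{\ell}-|v|^2 .$$
This proves the left inequality of (4) and its equality statement. The right inequality is $|U/2-v|^2\ge0$. ∎

The *standard choice* is $P=mH-K_Y-\lfloor B'\rfloor-T$ and $\Theta=\{B'\}$. Then $\Theta$ is exceptional, so $d=HG$ is an integer. The Leray spectral sequence gives
$$H^1\big(S,f_*\mathcal O_Y(-\lfloor B'\rfloor-T-G)(mL)\big)=0. \tag{5}$$
If $d=0$, this sheaf has finite colength in $\mathcal K(mL)$, so $H^1(\mathcal K(mL))=0$.

**Corollary 4.** *If $m-\theta-1/\ell>|U|^2/4$, then $H^1(S,\mathcal K(mL))=0$.*

*Proof.* We have $(m-\theta)^2\ell>(|U|^2/4+1/\ell)^2\ell\ge|U|^2$, so Lemma 3 applies. Inequality (4) with $t=1$ excludes $d\ge1$. ∎

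### 5.2. Local data

Let $\mathcal J\subset\mathcal O_S$ be the ideal of the reduced preimage of $N$. Sections of $\mathcal J(mL)$ extend by zero to sections of $\mathcal I_N(mL)$.

Call a proper ideal $\mathfrak a\subset\mathcal O_S$ *admissible* if it is of one of two types.

- *Interior:* $\mathfrak a$ has colength $1$ or $2$, and its zero set is disjoint from $\pi^{-1}(N)$.
- *Boundary:* $\mathfrak a=\mathfrak m_x\mathcal O_S$ with $x\in W\setminus\Sigma$. By (F1), it contains $\mathcal I_V$ and defines a divisor of degree at most $2$ on the smooth part of $V$.

**Lemma 5.** *Let $\mathfrak a$ be admissible, with zero set $\Xi$. One can choose $Y$ and $T$ so that $\mathcal K$ has finite colength in $\mathfrak a\mathcal J$ and one of the following holds.*

*(i) $|U|^2\le4\operatorname{colength}\mathfrak a$.*

*(ii) $T=2Z$, where $Z$ is integral with support $f^{-1}(\Xi)$, and:*

- *$\langle\Lambda,E\rangle=(K_Y+V_Y)E\ge0$ for every curve $E$ over $\Xi$;*
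- *$\langle Z,Z-\Lambda\rangle\le2$;*
- *$\Lambda C\le HC$ for every component $C$ of $V_Y$.*

*For interior maximal ideals, (i) holds.*

*Proof.* *Interior ideals.* At a smooth point $p\in\Xi$, blow up the one or two infinitely near points defining $\mathfrak a_p$, and take $T=K_{Y/S}$ over $p$. This contributes $4\operatorname{colength}\mathfrak a_p$ to $|U|^2$.

A singular point $p\in\Xi$ is klt. Use the minimal resolution and its fundamental cycle $Z$. Then $\langle Z,Z-\Lambda\rangle=-Z(Z+K_Y)=2$. If $\mathfrak a_p=\mathfrak m_p$, take $T=Z$ over $p$. Since $Z\ge\Lambda$ over $p$ and $K_Y$ is nef there, this contributes $2-\langle\Lambda,Z-\Lambda\rangle\le2$ to $|U|^2$. If $\mathfrak a_p$ has colength $2$, take $T=2Z$. This gives (ii).

*Boundary ideals.* Over $p\in\Xi$, let $Y_1$ be the minimal resolution, or the blow-up if $p$ is smooth. Let $Z_1$ be the reduced exceptional chain. Both $-Z_1$ and $-V_{Y_1}-Z_1$ are relatively nef. By (F5),
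$$\mathfrak m_p\mathcal O_{Y_1}=\mathcal O(-Z_1),\qquad \mathcal I_V\mathcal O_{Y_1}=\mathcal O(-V_{Y_1}-Z_1).$$
Moreover $-Z_1(Z_1+K_{Y_1}+V_{Y_1})=1$.

If $\mathfrak a_p=\mathfrak m_p$, take $Y=Y_1$ and $Z=Z_1$ over $p$. Otherwise $\mathfrak a_p=\mathcal I_V+\mathfrak m_p^2$. In that case blow up the point $V_{Y_1}\cap Z_1$, and let $Z$ be the pullback of $Z_1$ plus the new exceptional curve.

In both cases, over $\Xi$ we have $\mathfrak a\mathcal O_Y=\mathcal O(-Z)$ and $\mathcal I_V\mathcal O_Y=\mathcal O(-V_Y-Z)$, and
$$\langle Z,Z-\Lambda\rangle=-Z(Z+K_Y+V_Y)=\operatorname{colength}\mathfrak a .$$
The ideals $\mathfrak a_p$ and $\mathcal I_{V,p}$ are preimages of ideals in the valuation ring $\mathcal O_{V,p}$, so they are integrally closed. Hence $\mathfrak a\mathcal I_V=f_*\mathcal O(-V_Y-2Z)$ near $\Xi$, by (F5).

All blow-ups over $\Xi$ were at smooth points of the strict transform of $V$. So over $\Xi$, the divisor $K_Y+V_Y$ is pulled back from the minimal resolution and is relatively nef.

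Finally, $\Lambda$ has coefficients less than $1$. So $\Lambda C\le\#(\Xi\cap f(C))$ for a component $C$ of $V_Y$. If this number is $2$, then $C$ has degree two over its image in $W$, and $HC\ge2$. ∎

In case (ii), put
$$u=Z-\Lambda,\qquad \kappa=\langle Z,\Lambda\rangle\in\mathbb Z_{\ge0},\qquad b=|\Lambda|^2,\qquad c=\langle u,\Lambda\rangle=\kappa-b .$$
The coefficients of $\Lambda$ lie in $\theta\mathbb Z$ and are less than $1$, so $\Lambda\le(1-\theta)Z$. Since $U=2u+\Lambda$, we obtain
$$b\le(1-\theta)\kappa,\qquad c\ge\theta\kappa,\qquad |u|^2+c\le2,\qquad |U|^2\le8+b\le2I+6. \tag{6}$$
The last step uses $\theta\kappa\le c\le2$.

### 5.3. Vanishing

**Proposition 6.** *We have $H^1(S,\mathfrak a\mathcal J(mL))=0$ in each of these cases:*

1. *$\mathfrak a$ is an interior maximal ideal, $I\ge2$, $m\ge2$, and $(m,I,\ell)\ne(2,2,2)$;*
2. *$\mathfrak a$ is admissible, $I=1$, $m=4$, and $\ell\ge2$;*
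3. *$\mathfrak a$ is admissible, $m=3$, and $(1-\theta)\ell\ge2$.*

*Proof.* Corollary 4 and (6) settle everything except case 3 with data of type (ii). There $I\ge2$, so
$$|U|^2\le2I+6<9I-6<(3-\theta)^2\ell .$$
Apply Lemma 3 with the standard choice. If $G$ is exceptional, we are done. Otherwise replace $G$ by a connected component with $d\ge1$. We derive a contradiction.

*Step 1: $\Lambda G'\le(1+\theta)d$.* Let $C$ be a component of $G'$. If $C$ is exceptional, then $\Lambda C\le0$. If $C\subset V_Y$, then $\Lambda C\le HC$. Otherwise $B'C\ge0$, and $C^2<0$ gives $K_YC\ge-1$. Thus
$$\Lambda C=\theta HC-K_YC-B'C\le\theta HC+1\le(1+\theta)HC .$$

*Step 2: all estimates are equalities.* Take $t=1$ in (4), and put $h=v-u$ and $y=\langle\Lambda,h\rangle$. Then
$$\langle U,v\rangle-|v|^2=|u|^2+c+y-|h|^2 .$$
By (4), (6) and Step 1,
$$\varepsilon:=1-\theta-\frac1\ell\le y-|h|^2,\qquad y=\frac{\Lambda G'}d-c\le1+\theta-\kappa\theta .$$
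Our hypothesis gives $\varepsilon\ge(1-\theta)/2>0$, so $h\ne0$. Since $\ell\ge I$, it follows that $1-2\theta\le\varepsilon<y$. Hence $\kappa\le2$, and
$$\varepsilon\le y-|h|^2\le\frac b4\le\frac{1-\theta}2\le\varepsilon .$$
Equality holds throughout, and also on the left of (4). Thus $\kappa=2$, $c=2\theta$, $h=\Lambda/2$ and $y=1-\theta$. Consequently
$$d=1,\qquad \Lambda G'=1+\theta,\qquad P_0G'=G'^2 .$$

*Step 3: parity.* Now $G$ has exactly one non-exceptional component $C$, and it has multiplicity one. Equality in Step 1 forces $C\not\subset V_Y$, $K_YC=-1$ and $B'C=0$. It also forces $(K_Y+V_Y)E=0$ for every component $E$ of $G$ over $\Xi$.

As $G$ is connected, its remaining components lie in fibres that meet $C$. These fibres are therefore disjoint from $\operatorname{Supp}B'$. Hence $G'=G$ and
$$(K_Y+V_Y)G=(K_Y+V_Y)G_{\rm red}=-1 .$$
The curve $G_{\rm red}$ is connected with negative square, so $K_YG_{\rm red}\ge-1$ by adjunction. It follows that $V_Y$ is disjoint from $G$, and $K_YG=-1$. But
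$$G^2=P_0G=3-\theta-2ZG+\Lambda G=4-2ZG$$
is even. This contradicts $G^2\equiv K_YG\pmod2$. ∎

**Lemma 7.** *Suppose $mI\ge2$, $mL|_N$ is very ample, and $H^1(\mathfrak a\mathcal J(mL))=0$ for all admissible ideals on all pieces. Then $mL$ separates every subscheme $\xi$ of length two, except possibly when $\xi\not\subset N$ is supported at a single point of $\Sigma$.*

*Proof.* If $\xi\subset N$, use (F2). If $\xi\cap N=\emptyset$, use interior ideals and extend by zero.

Otherwise $\xi\cap N$ is a reduced point $x$. Some section is nonzero at $x$, by (F2). So it suffices to find a section of $\mathcal I_N(mL)$ that is nonzero on $\xi$. If $\xi=\{x,x'\}$, use the interior ideal $\mathfrak m_{x'}$. If $\xi$ is supported at $x\in W\setminus\Sigma$, the boundary ideals show that $H^0(\mathcal I_N(mL))$ surjects onto $\mathcal I_W/\mathfrak m_x\mathcal I_W$. This suffices, because $\mathfrak m_x\mathcal I_W\subset\mathcal I_\xi$ and $\mathcal I_W\not\subset\mathcal I_\xi$. ∎

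## 6. Proof of Theorem A

### Freeness

By Lemma 1 and (F2), $mL$ has no base point on $N$ for $m\ge2$. Let $p\notin N$ lie on the piece $(S,V)$. Proposition 6(1) shows that $p$ is not a base point unless $m=I=\ell=2$. Assume we are in that case.

Then $L(K_S+V)=1$. Also $LK_S=HK_Y\equiv H^2\equiv0\pmod2$, so $LV$ is odd. The part of $V$ above a component of $W$ has degree $0$, $1$ or $2$ over it. Since $LV$ is odd, degree $1$ occurs for some component $\Gamma$. Thus exactly one component $V_1$ of $V$ lies above $\Gamma$, and it maps birationally.

*Claim. Every $s\in H^0(S,2L)$ vanishing on $V-V_1$ and at all points over $\Sigma$ extends to $X$.*

By (2), $s|_{V_1}$ defines a section of $2L|_W$ that is zero on the other components of $W$. Lift it to $\tilde s\in H^0(X,2L)$ by (F2). Then $s-\tilde s|_S$ vanishes on $V$, so it extends by zero. This proves the claim.

Take $Y$ and $T$ for $\mathfrak a=\mathfrak m_p$, so that $|U|^2\le4<9/2=(m-\theta)^2\ell$. Write $V_1$ also for its strict transform. Apply Lemma 3 with
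$$P=2H-K_Y-(\lfloor B'\rfloor-V_1)-T,\qquad\Theta=\{B'\}+V_1 .$$
If $G$ is exceptional, then as in (5) we get $H^1(\mathfrak m_p\mathcal J_1(2L))=0$, where $\mathcal J_1=f_*\mathcal O_Y(V_1-\lfloor B'\rfloor)$. So some section of $\mathcal J_1(2L)$ is nonzero at $p$, and it extends to $X$ by the claim.

Otherwise replace $G$ by a connected component that is not exceptional. The number $d=HG'$ is a nonnegative integer.

- Suppose $d=0$. Then $G-V_1$ is exceptional, so $G$ is disjoint from $f^{-1}(p)$. Thus $0=P_0G'\le G'^2$, which gives $G'=0$. But then $(P_0-G')V_1=\frac32HV_1>0$, contradicting (b).
- Suppose $d\ge1$. Then (4) with $t=1$ is an equality, so $G'\equiv\frac12H-v$ and $(P_0-G')G'=0$. Now $(P_0-G')V_1=HV_1>0$, so $V_1\not\subset G$ by (b). Applying (b) again gives $(P_0-G')G'\le-V_1G'=-\frac12HV_1<0$, a contradiction.

This proves part 1.

### Very ampleness

Let $\xi$ have length two, and first let $m\ge4$. If $2L$ separates $\xi$, so does $mL$, because $(m-2)L$ is free. Otherwise Lemma 2 applies with $k=2$.

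Now let $m=3$. The hypotheses of parts 2 and 3 give $(1-\theta)\ell\ge2$ on every piece. By Lemma 1, Proposition 6(3) and Lemma 7, we may assume that $\xi$ is supported at a point $x\in\Sigma$. By (F2), $L$ itself has a section that is nonzero at $x$. So if $2L$ separates $\xi$, then so does $3L$. Otherwise Lemma 2 applies with $k=2$, since $2(1-\theta)\ell\ge4$. ∎

## 7. Proof of Theorem B

Suppose $X$ contains a singular integral curve of $L$-degree $1$. Then $L$ is not free, since the curve would map isomorphically onto a line. Nor is $2L$ very ample, since integral conics are smooth.

### Index two

Let $q(x,y,z)$ be a general quintic that is singular at $(1:0:0)$ and $(0:1:0)$ and satisfies $q(x,y,0)=x^2y^2(x+y)$. It has ordinary nodes at these two points, with branches transverse to $z=0$, and is smooth elsewhere. Put
$$S=\{w^2=zq\}\subset\mathbb P(1,1,1,3),\qquad V=\{z=w=0\}\cong\mathbb P^1 .$$
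The surface $S$ has two $D_4$ points $p_1,p_2$ and one $A_1$ point $p_3$, all on $V$. The pair $(S,V)$ is a crepant double cover of the lc pair $(\mathbb P^2,\{z=0\}+\frac12\{q=0\})$. So it is lc, $2(K_S+V)=\mathcal O_S(1)$, and its different is $p_1+p_2+\frac12p_3$.

Let $S'=\mathbb P(1,1,2)$, with coordinates $x,y,t$ and vertex $r_3$. Put $V_1'=\{y=0\}$ and $V_2'=\{t^2=x^4+y^4\}$. These curves meet transversally at two points $r_1,r_2$. The pair $(S',V_1'+V_2')$ is lc with log canonical class $\mathcal O(1)$. Its different is $r_1+r_2+\frac12r_3$ on $V_1'$ and $r_1+r_2$ on $V_2'$.

Glue $V$ to $V_1'$ by $p_i\mapsto r_i$, and glue $V_2'$ to itself by $t\mapsto-t$. This involution preserves the different. By Kollár's gluing theorem [Kol, Theorem 5.13], it defines a stable surface $X$ with two components, each of volume $1/2$.

The index of $X$ is $2$. Indeed, twice the log canonical divisor is Cartier on both pieces. In local coordinates $\zeta$ adapted to the gluing, it has generators with residue $(d\zeta/\zeta)^2$, $(d\zeta)^2/\zeta$ or $(d\zeta)^2$, according as the different has coefficient $1$, $1/2$ or $0$. These residues are invariant, so the generators descend by [Kol, Proposition 5.8]. The divisor $K_X$ is not Cartier, since the volumes of the components are not integers.

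The involution of $V_2'$ swaps $r_1$ and $r_2$. So $p_1$ and $p_2$ map to the same point $o\in X$. The image of $V$ is thus a singular curve of $L$-degree $1$, and $L$ is not free.

Let $\partial_i=\partial/\partial w\in T_{p_i}S$ for $i=1,2$. The local coordinate $w$ at $p_i$ vanishes on $V$. By (F1) it extends by zero to an analytic germ on $(X,o)$. Hence the images of $\partial_1$ and $\partial_2$ in $T_oX$ are linearly independent.

A section of $3L$ vanishing at $o$ restricts on $S$ to $F_3(x,y,z)+\lambda w$, where $F_3$ is a cubic with $F_3(p_i)=0$. Its derivatives along $\partial_1$ and $\partial_2$ depend only on the single scalar $\lambda$. So these sections do not span $T_o^*X$, and $3L$ is not very ample.

### Odd index

Let $I=2r+1\ge3$. Take a cusp singularity whose minimal resolution has as exceptional curve a nodal rational curve of self-intersection $-(r+1)$. Isolated singularities are algebraic [Art, Theorem 3.8], so this cusp is the only singular point of some normal projective surface $S_0$.

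On the minimal resolution, blow up the node. Then blow up $r-1$ more times, each time where the newest exceptional curve meets one fixed branch of the original curve. The result is a cycle $E_1,\dots,E_r,C$ with self-intersections
$$-(I+3),\ -2,\ \dots,\ -2,\ -1 .$$
Contract the chain $E_1,\dots,E_r$. This gives $S\to S_0$, where $S$ has one cyclic quotient singularity.

The log discrepancies of the $E_i$ are $a_i=(2i-1)/I$. Indeed, with $a_0=a_{r+1}=1$, these numbers solve $a_{i-1}+a_{i+1}=-E_i^2\,a_i$. So $S$ has index $I$. The image $\Gamma$ of $C$ has two branches at the singular point, and
$$K_S\Gamma=-1+(1-a_1)+(1-a_r)=1/I .$$
In particular $K_S$ is ample over $S_0$.

Let $A$ be the pullback of a sufficiently ample divisor on $S_0$. Let $X\to S$ be the double cover branched along a general member of $|2A|$. Then $K_X$ is the pullback of the ample divisor $K_S+A$. The cover is pulled back from $S_0$ and is étale over the cusp, so it splits over $\Gamma$. Thus $X$ is a klt stable surface of index $I$ containing a singular curve of $L$-degree $1$. ∎

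## 8. Proof of Theorem C

Lemma 2 with $k=1$ and $m=2$ gives (1)⇒(2). Integral conics are smooth, so (2)⇒(3).

Assume (3). By Lemma 1(2) and (F2), $L$ is free along $N$. Let $p\notin N$. Apply Lemma 3 with $m=1$, $\mathfrak a=\mathfrak m_p$ and the standard choice. This is allowed because $(1-\theta)^2\ell\ge36/7>4$.

If $d=0$, then $p$ is not a base point. If $d\ge2$, then (4) with $t=2$ gives $2-6\theta\le1$, which is false. So we may assume that $\Gamma=f_*G$ is an integral curve with $L\Gamma=1$.

Apply (4) with $t=1$ to the non-exceptional connected component of $G$. The left side is positive, so $v\ne0$ and hence $p\in\Gamma$. In particular $\Gamma\not\subset V$.

By assumption, $\Gamma'=\pi(\Gamma)\cong\mathbb P^1$. By (5), $H^1(S,L-V-\Gamma)=0$. With (F1) and (F2) this gives $H^1(\mathcal I_{W\cup\Gamma'}(L))=0$. So sections of $L$ on $W\cup\Gamma'$ lift to $X$.

Let $n$ be the length of $W\cap\Gamma'$. By (F1) there is an exact sequence
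$$0\to\mathcal O_S(L-V-\Gamma)\to\mathcal O_S(L-V)\to\mathcal O_{\mathbb P^1}(1-n)\to0 .$$
Here $H^1(L-V)=0$ by (F2). The group $H^2(L-V-\Gamma)$ is dual to $H^0(K_S+V+\Gamma-L)$, which vanishes because that divisor has $L$-degree $1-(1-\theta)\ell<0$. Hence $H^1(\mathcal O_{\mathbb P^1}(1-n))=0$, so $n\le2$.

Since $L|_W$ is very ample, every section of $L|_{\Gamma'}=\mathcal O_{\mathbb P^1}(1)$ extends to $W\cup\Gamma'$, and then to $X$. So $p$ is not a base point. ∎

## 9. Proof of Theorem D

Suppose $\Gamma\subset W$ has degree $1$ and a triple point. By (1), $\Gamma^\nu\cong\mathbb P^1$ and $\deg\Sigma_\Gamma=3$. So $h^0(\Gamma,4L)=3$. The triple point has embedding dimension $3$, so $4L$ is not very ample.

Conversely, suppose there is no such curve. By Lemma 1(3), Proposition 6(2) and Lemma 7, it remains to separate a subscheme $\xi\not\subset N$ supported at a point $x\in\Sigma$.

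It suffices to find, on each piece, an ideal $\mathcal K\subset\mathcal J$ of finite colength with two properties:

- $H^1(\mathcal K(4L))=0$;
- the analytic germs of $\mathcal K$ at the points over $x$, extended by zero, lie in $\mathfrak m_x^2$.

For then $H^0(\mathcal I_N(4L))$ spans $\mathcal I_N/(\mathcal I_N\cap\mathfrak m_x^2)$, and we conclude as in Lemma 7.

In this section $f\colon Y\to S$ is the minimal resolution. Write $K_Y+B=H=f^*L$, so that $B$ is a reduced nodal curve. Let $\Lambda\le B$ be the reduced exceptional divisor over $x$.

**Step 1: the divisor $R=2H-\Lambda=K_Y+H+(B-\Lambda)$ is nef.**

We may assume $\Lambda\ne0$. In the notation of Section 3, $\mu\le d+2$ and $(d,\mu)\ne(1,3)$, so $\mu\le2d$. Counting branches over $x$ gives $\Lambda C\le2HC$ for each component $C$ of $V_Y$. On the other components of $B-\Lambda$, the degree of $R$ is zero. So $R$ is nef if $K_Y+H$ is nef.

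If $K_Y+H$ is not nef, it is negative on a $K_Y$-negative extremal ray. Every $(-1)$-curve has positive $H$-degree, and $Y\ne\mathbb P^2$. So $Y$ is a $\mathbb P^1$-bundle whose fibre $F$ has $HF=1$, and $\Lambda$ is its negative section. Then $R\equiv H+\ell F$ is nef.

Put $A=R+H$. It is nef, $A^2\ge2RH+H^2=5\ell\ge10$, and $K_Y+A=4H-B-\Lambda$. By (F4), the ideal $\mathcal K_0=f_*\mathcal O(-B-\Lambda)$ satisfies $H^1(\mathcal K_0(4L))=0$.

**Step 2: the case $x\notin W$.**

Here $x$ is simple elliptic or a cusp, with fundamental cycle $\Lambda$. By the theorem of Laufer and Reid [KM, Theorem 4.57], $f_*\mathcal O(-j\Lambda)\subset\mathfrak m_x^2$ for $j=2,3,4$ when $-\Lambda^2$ is at least $3$, equal to $2$, or equal to $1$, respectively.

In the first case use $\mathcal K_0$. In the other two cases use Corollary 4 with $T=j\Lambda$. It applies because $|U|^2\le9$ and $3-1/\ell\ge5/2$.

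**Step 3: the case $x\in W$.**

Index one excludes dihedral points. It also excludes fixed points of the gluing involution over $x$, because the residue of a local generator of $L$ is anti-invariant and has simple poles there. So every point $p$ over $x$ is a node of $V$, and each branch of $V$ at $p$ maps isomorphically to a branch of $W$. The germs $(S,p)$, which we call *sheets*, are glued in a chain or a cycle.

On a singular sheet, $\Lambda$ is a chain joining the two branches of $V_Y$. There (F5) gives $\mathcal K_0=\mathfrak m_p\mathcal I_V$.

Assume first that $(X,x)$ is neither a cycle of one sheet nor a cycle of two smooth sheets. Then the two branches of each sheet have different images, so $\mathfrak m_x\mathcal O_{S,p}=\mathfrak m_p$. Hence $\mathfrak m_p\mathcal I_{V,p}\subset\mathfrak m_x^2$ on every sheet. This handles the singular sheets.

On a smooth sheet, choose $z_1,z_2\in\mathfrak m_x$ such that $z_i$ is a coordinate on the $i$-th branch of the sheet and vanishes on all other branches of $W$. Then $z_1z_2$ generates $\mathcal I_V$ on this sheet. On any other sheet $(S',p')$ it lies in $\mathfrak m_{p'}\mathcal I_{V'}$. Indeed, either one factor vanishes on $V'$, or that sheet is singular and $z_1z_2\in\mathcal K_0$. Hence $\mathcal I_{V,p}\subset\mathfrak m_x^2$, and $\mathcal K_0$ works.

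**Step 4: the short cycles.**

Define a subscheme $\eta\subset Y$ of length at most two as follows.

- (α) For a cycle of one or two smooth sheets, $\Lambda=0$. Let $\eta$ be defined by $\mathfrak m_x\mathcal O_S$.
- (β) For a cycle of one singular sheet, let $\eta=V_Y\cap\Lambda$, which consists of two points.

Put $\mathcal K=f_*(\mathcal I_\eta(-B-\Lambda))$. In case (α), it equals $\mathfrak m_x\mathcal I_V$ over $x$. In case (β), the ideal $\mathcal I_V+\mathfrak m_p^2$ is the preimage of an ideal on $V^\nu$, so it is integrally closed. It is contained in $\mathfrak m_x\mathcal O_S$ and generates $\mathcal I_\eta(-\Lambda)$. Thus (F5) gives $\mathcal K=(\mathcal I_V+\mathfrak m_p^2)\mathcal I_V\subset\mathfrak m_x^2$ over $x$.

Since $H^1(K_Y+A)=0$, it remains to show that $K_Y+A$ separates $\eta$. Suppose not. As $A$ is nef and $A^2\geq10$, Reider's theorem [Rei, Theorem 1] gives an effective divisor $G$ containing a subscheme of $\eta$ of length $j\in\{1,2\}$, with
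$$AG\le j,\qquad G^2\ge AG-j .$$
In case (α), $AG=3HG\ge3$, a contradiction.

In case (β), every integral curve $C$ meeting $\eta$ satisfies $RC\ge n:=\#(C\cap\eta)$:

- If $C\subset V_Y$, then $RC=2HC-n$. Also $n\le HC$, because $n=2$ makes $C$ a double cover of its image.
- If $C\not\subset V_Y$ and $K_Y+H$ is nef, then $RC\ge V_YC\ge n$.
- In the ruled case, $R\equiv H+\ell F$ has degree $1$ on fibres and at least $2$ on other curves. Each fibre contains at most one point of $\eta$.

So $RG\ge j$. As $AG=RG+HG\le j$, we get $HG=0$ and $G^2\ge0$. This is impossible for a nonzero exceptional divisor. ∎
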